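\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{The dual of a Reed--Muller-type code, degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality criterion of L\'opez, Soprunov and Villarreal decides when the Reed--Muller-type codes on a set of points satisfy duality in all degrees at once. We give a criterion for a single degree, with an explicit multiplier, and then study the set $E$ of degrees in which duality fails. Over every finite field, every symmetric set $E$ occurs, and we determine all the possible dimension defects of Cayley--Bacharach sets. Over large fields, we prove that a nonempty symmetric set $E$ occurs for points in three-space if and only if it is a union of at most $\min E+2$ intervals. In particular, one degree is enough to test duality in the plane, while from dimension three on no pair of complementary degrees can be left out.
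\end{abstract}

\maketitle

\section{Introduction}

Let $K=\mathbb{F}_q$, let $S=K[t_1,\ldots,t_s]$, and let $X=\{P_1,\ldots,P_m\}\subset K^s$, $m\geq 2$, have vanishing ideal $I=I(X)$. Evaluating the polynomials of degree at most $d$ on $X$ gives the \textit{Reed--Muller-type code} $C_X(d)\subset K^m$. We use the following invariants:
\begin{itemize}
\item[(a)] the \textit{Hilbert function} $H_X(d)=\dim_K C_X(d)$,
\item[(b)] the \textit{regularity index} $r_0=\min\{d\mid H_X(d)=m\}$, and
\item[(c)] the \textit{v-number} ${\rm v}(I)=\min\{d\mid C_X(d)\text{ has a word of weight one}\}$.
\end{itemize}
Clearly ${\rm v}(I)\leq r_0$. If equality holds, $X$ is a \textit{Cayley--Bacharach set}. Fix a graded monomial order. The \textit{standard indicator function} $f_i$ is the linear combination of standard monomials that equals $1$ at $P_i$ and $0$ on the rest of $X$. Its leading coefficient is ${\rm lc}(f_i)$. Vectors are multiplied componentwise. As in \cite{LSV}, two codes are \textit{monomially equivalent}, written $C_1\sim C_2$, if $C_2=\beta\cdot C_1$ for some $\beta\in(K^*)^m$.

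L\'opez, Soprunov and Villarreal \cite[Theorem~6.5]{LSV} proved that $C_X(d)^\perp\sim C_X(r_0-d-1)$ for all $d$ if and only if $X$ is Cayley--Bacharach and $H_X(d)+H_X(r_0-d-1)=m$ for all $d$. A projective version of this global criterion appears in \cite{GMOSV}. By a theorem of Davis, Geramita and Orecchia \cite{DGO}, the two conditions say that $X$ is arithmetically Gorenstein. Our first result applies to one pair of degrees and to any set of points.

\medskip
\noindent\textbf{Theorem~\ref{criterion}.} \textit{For $d,e\geq0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $C_X(d)^\perp\sim C_X(e)$.
\item[(b)] $H_X(d)+H_X(e)=m$ and ${\rm v}(I)>d+e$.
\item[(c)] $C_X(d)^\perp=({\rm lc}(f_1),\ldots,{\rm lc}(f_m))\cdot C_X(e)$.
\end{enumerate}
If they hold, then ${\rm v}(I)=r_0=d+e+1$.}
\medskip

The linear algebra behind (a) $\Leftrightarrow$ (b) is known. It is the distance two case of the product Singleton bound of Randriambololona \cite{Ran}, whose extremal pairs were described by Mirandola and Z\'emor \cite{MZ}. The case $d=e=1$ is that of self-associated sets of points. Such a set is Gorenstein as soon as its code is indecomposable; see Eisenbud and Popescu \cite[Section~7]{EP}, Kreuzer \cite[Theorem~4.4]{Kr}, and Rodr\'iguez-Pajares, Ruano and Salizzoni \cite{RRS}.

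Our main concern is how duality in one degree constrains duality in the others. Put $a=r_0-1$, and define the \textit{exceptional set} and the \textit{defect} of $X$ by
\begin{align*}
E(X)&=\{0\leq d\leq a\mid C_X(d)^\perp\not\sim C_X(a-d)\},\\
\mu_X(d)&=m-H_X(d)-H_X(a-d),\qquad 0\leq d\leq a.
\end{align*}
Both are \textit{symmetric}, that is, invariant under $d\mapsto a-d$. The criterion of \cite{LSV} describes the case $E(X)=\emptyset$. By Theorem~\ref{criterion}, $E(X)$ is the support of $\mu_X$ if $X$ is Cayley--Bacharach, and is all of $\{0,\ldots,a\}$ otherwise. Geramita, Kreuzer and Robbiano \cite[Corollary~3.7]{GKR} showed that $\mu_X\geq0$ for Cayley--Bacharach sets. We prove that the only other restriction is a parity condition over $\mathbb{F}_2$.

\medskip
\noindent\textbf{Theorem~\ref{all-defects}.} \textit{Let $\mu\colon\{0,\ldots,a\}\to\mathbb{N}$ be symmetric. There is a Cayley--Bacharach set over $\mathbb{F}_q$ with $r_0=a+1$ and defect $\mu$, except precisely when $q=2$, $a$ is even, $\mu(a/2)$ is odd, and $\mu$ has a zero. In particular, every symmetric subset of $\{0,\ldots,a\}$ is an exceptional set over every finite field.}
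\medskip

Here the number of variables is free. If it is fixed, restrictions appear. A \textit{run} of a set of integers is a maximal subset of consecutive integers.

\medskip
\noindent\textbf{Theorem~\ref{low-dimension}.} \textit{Let $E\subset\{0,\ldots,a\}$ be a nonempty symmetric set with $\tau$ runs, and let $q$ be sufficiently large in terms of $a$.
\begin{enumerate}
\item[(a)] $E=E(X)$ for some $X\subset K^2$ with $r_0=a+1$ if and only if $\tau=1$.
\item[(b)] $E=E(X)$ for some $X\subset K^3$ with $r_0=a+1$ if and only if $\tau\leq\min E+2$.
\end{enumerate}
In both parts the condition is necessary for every $q$.}
\medskip

Through Serre's construction, the necessity in (a) corresponds to the connectedness of the first cohomology module of a rank two bundle on $\mathbb{P}^2$, proved by Ellia \cite[Proposition~11]{Ellia}. We include an elementary proof. Part (b) is the main result of this paper. Its bound is reminiscent of Amasaki's bound for Buchsbaum curves \cite{Am}, but no Buchsbaum hypothesis is made. The sets that attain it are built with Schwartau's liaison addition (see \cite{Mig}) and with intersections of linked unions of lines, as in \cite{MN}. We do not classify the exceptional sets for a fixed $s\geq4$. We show only that no fixed $s$ admits all of them (Remark~\ref{dickson}).

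Section~\ref{examples} contains examples. Our references for canonical modules, sheaf cohomology and function fields are \cite{BH}, \cite{Har} and \cite{Sti}.

\section{Preliminaries: Hilbert functions and linked sets}

We set $C_X(d)=0$ for $d<0$ and $H_\emptyset=0$. The componentwise product of codes satisfies $C_X(d)*C_X(e)=C_X(d+e)$ for $d,e\geq0$. The homogenization of $I$ in $R=S[u]$ is denoted by $I^h$. The Hilbert series of $R/I^h$ is $h_X(z)/(1-z)$, where $h_X(z)=\sum_d(H_X(d)-H_X(d-1))z^d$. Comparing coefficients gives, for $a=r_0-1$,
\begin{equation}\label{defect-poly}
(1-z)\sum_{d=0}^a\mu_X(d)z^d=z^{a+1}h_X(1/z)-h_X(z).
\end{equation}

\begin{definition}
Let $a\geq0$. A nonempty set $X$ is \textit{$a$-balanced} if $H_X(a+1)=|X|$ and $C_X(a)^\perp$ contains a vector with no zero entry. Such a vector is called a \textit{weight vector}.
\end{definition}

An $a$-balanced set has ${\rm v}(I)=r_0=a+1$, so it is Cayley--Bacharach. If $Y\subset K$ consists of the $n+2$ distinct roots of a polynomial $P$ of degree $n+2$, then Lagrange interpolation gives
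\begin{equation}\label{line}
C_Y(n)^\perp=K\cdot\bigl(1/P'(y)\bigr)_{y\in Y}.
\end{equation}
We also need the classical formula for linked sets \cite{DGO}.

\begin{lemma}\label{link}
Let $G=Y\sqcup Y'\subset K^s$ have regularity index $r\geq1$, and assume that $I(G)$ has a Gr\"obner basis with $s$ elements. Then $G$ is $(r-1)$-balanced with zero defect. The words of $C_G(d)$ supported in $Y$ form a space of dimension $|Y|-H_Y(r-1-d)$, and $h_{Y'}(z)=h_G(z)-z^rh_Y(1/z)$.
\end{lemma}

\begin{proof}
By \cite[Corollaries~2.9(c) and~6.15]{LSV}, $C_G(d)\sim C_G(r-1-d)^\perp$ for all $d$. This gives the first assertion. The words of $C_G(r-1-d)^\perp$ supported in $Y$ form $C_Y(r-1-d)^\perp$, which gives the second. Hence $H_{Y'}(d)=H_G(d)-|Y|+H_Y(r-1-d)$, and we take first differences.
\end{proof}

\section{A duality criterion in one degree}

The next lemma is essentially contained in \cite{Ran,MZ}. We prove it to make clear that it needs no hypothesis on $q$.

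\begin{lemma}\label{schur}
Let $C_1,C_2\subset K^m$ be codes such that $C_1*C_2$ has no word of weight one. Then $\dim C_1+\dim C_2\leq m$. If equality holds, then $T=(C_1*C_2)^\perp$ has a basis whose supports partition $\{1,\ldots,m\}$.
\end{lemma}

\begin{proof}
The subalgebra $A=\{x\in K^m\mid x\cdot C_2\subset C_2\}$ is spanned by the characteristic vectors $1_B$ of the parts $B$ of a partition. The space $T=\{x\mid x\cdot C_2\subset C_1^\perp\}$ is an $A$-module, so $T=\bigoplus_B1_BT$. The formation of $A$ and $T$ commutes with field extension.

By hypothesis no coordinate vanishes on all of $T$. So, over $\overline K$, there is $x\in T$ with no zero entry, and the inequality follows. If equality holds, then $x\cdot C_2=C_1^\perp$ and $T=xA$ over $\overline K$. Thus each $1_BT$ has dimension one and support $B$, and this remains true over $K$.
\end{proof}

\begin{theorem}{\rm(Duality in one degree)}\label{criterion}
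For $d,e\geq0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $C_X(d)^\perp\sim C_X(e)$.
\item[(b)] $H_X(d)+H_X(e)=m$ and ${\rm v}(I)>d+e$.
\item[(c)] $C_X(d)^\perp=({\rm lc}(f_1),\ldots,{\rm lc}(f_m))\cdot C_X(e)$.
\end{enumerate}
If they hold, then $X$ is $(d+e)$-balanced. In particular ${\rm v}(I)=r_0=d+e+1$.
\end{theorem}

\begin{proof}
Put $a=d+e$ and $T=C_X(a)^\perp$. The implication (c) $\Rightarrow$ (a) is clear.

(a) $\Rightarrow$ (b): If $C_X(d)^\perp=\beta\cdot C_X(e)$ with $\beta\in(K^*)^m$, then the dimensions agree and $\beta\in T$. So $C_X(a)$ has no word of weight one.

(b) $\Rightarrow$ (c): Let $\{\beta_B\}$ be the basis of $T$ given by Lemma~\ref{schur}, indexed by the supports, and let $\beta=\sum_B\beta_B$. Suppose that $x\in C_X(a+1)^\perp$ is nonzero on a part $B$. Since $x$ and all the $t_kx$ lie in $T$, every $t_k$ is constant on $B$. So $B$ is a single point, which is impossible because $\beta_B$ is orthogonal to $(1,\ldots,1)$. Thus $H_X(a+1)=m$, the set $X$ is $a$-balanced, and every $f_i$ has degree $a+1$.

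If $i$ and $j$ lie in the same part, then the evaluation of $f_i/\beta_i-f_j/\beta_j$ is orthogonal to $T$, so it lies in $C_X(a)$. As the order is graded, this combination of standard monomials has degree at most $a$. Hence ${\rm lc}(f_i)/\beta_i={\rm lc}(f_j)/\beta_j$. So the vector of leading coefficients lies in $T$. This gives the inclusion ``$\supset$'' in (c), and the two sides have the same dimension.
\end{proof}

The next result removes the Gorenstein hypothesis from \cite[Corollary~6.16]{LSV}.

\begin{corollary}\label{self-dual}
Let ${\rm char}(K)=2$. Then $C_X(d)$ is monomially equivalent to a self-dual code if and only if $2H_X(d)=m$ and ${\rm v}(I)>2d$.
\end{corollary}

\begin{proof}
For $\alpha\in(K^*)^m$, the code $\alpha\cdot C_X(d)$ is self-dual if and only if $C_X(d)^\perp=\alpha^2\cdot C_X(d)$. Every element of $K$ is a square, so Theorem~\ref{criterion} applies.
\end{proof}

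\section{Duality defects over an arbitrary finite field}

Fix $a\geq0$, and let $\delta_j$ be the characteristic function of $\{j\}$. We first show that defects can be added, using the parallel connection and the $2$-sum of matroid theory. Then we construct the smallest defects.

\begin{lemma}\label{glue}
Let $X_1$ and $X_2$ be $a$-balanced. There is an $a$-balanced set with defect $\mu_{X_1}+\mu_{X_2}$, and there is a Cayley--Bacharach set with $r_0=a+1$ and defect $\mu_{X_1}+\mu_{X_2}+1$.
\end{lemma}

\begin{proof}
Translate the two sets so that they contain the origin, and let $Y=(X_1\times\{0\})\cup(\{0\}\times X_2)$. For $d\geq0$, the code $C_Y(d)$ consists of the pairs in $C_{X_1}(d)\times C_{X_2}(d)$ that agree at the origin. So $H_Y(d)=H_{X_1}(d)+H_{X_2}(d)-1$, and $C_Y(a)$ has no word of weight one. Thus $Y$ is the second set we want.

Let $X=Y\setminus\{0\}$. Then $H_X(a+1)=|X|$ and $H_X(d)=H_Y(d)$ for $d\leq a$. Scale weight vectors of $X_1$ and $X_2$ so that they are opposite at the origin. Their sum is a weight vector for $X$, and $\mu_X=\mu_Y-1$.
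\end{proof}

\begin{lemma}\label{pair}
For every $q$ and $0\leq j\leq a$ there is an $a$-balanced set with defect $\delta_j+\delta_{a-j}$.
\end{lemma}

\begin{proof}
Let $A$ be a set as in Lemma~\ref{link} with regularity index $a+1$, for instance $\{0,1\}^{a+1}$, and let $\beta$ be a weight vector. Given partitions $A=A_1\sqcup A_2=B_1\sqcup B_2$, let $X$ be the image of $(A_1\times B_1)\cup(A_2\times B_2)$ under $(x,y)\mapsto(x,y,x\otimes y)$. Then $C_X(d)$ is the restriction of $C_A(d)\otimes C_A(d)$ to $X$, so $H_X(a+1)=|X|$. The vector
$$\beta(x)\beta(y)\bigl(1_{A_1}(x)-1_{B_2}(y)\bigr)$$
has support $X$ and is orthogonal to $C_A(a)\otimes C_A(a)$. So $X$ is $a$-balanced if it is nonempty.

Fix $0\leq d\leq a$. Let $U_k$ and $U'_k$ be the subcodes of $C_A(d)$ supported in $A_k$ and in $B_k$, and let $u_k$ and $w_k$ be their dimensions. Put $t=H_A(d)-u_1-u_2$ and $t'=H_A(d)-w_1-w_2$. A bar will denote the value at $a-d$. By Lemma~\ref{link},
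$$|A_k|=u_k+H_{A_k}(a-d)=u_k+\bar u_k+\bar t.$$
Exchanging $d$ and $a-d$ shows that $t=\bar t$. In the same way $|B_k|=w_k+\bar w_k+t'$ and $t'=\bar t'$.

Looking at rows and columns, we see that the words of $C_A(d)\otimes C_A(d)$ that vanish on $X$ form $(U_1\otimes U_2')\oplus(U_2\otimes U_1')$. Therefore $H_X(d)=\sum_k(u_k+t)(w_k+t')-tt'$. Since $|X|=\sum_k|A_k||B_k|$, expanding gives
\begin{equation}\label{checker}
\mu_X(d)=\sum_{k=1}^2(u_k\bar w_k+\bar u_kw_k).
\end{equation}

Extend an information set of $C_A(j-1)$ to one of $C_A(j)$, delete one of the added points, and call the result $A_2$. Then $u_1(d)=0$ for $d<j$ and $u_1(j)=1$. Also $u_2(a-j)=|A_2|-H_{A_2}(j)=0$, so $u_2(d)=0$ for $d\leq a-j$. Choose $B_2$ in the same way, with $a-j$ in place of $j$. Then $A_1\times B_1\neq\emptyset$, $u_1\bar w_1=\delta_j$ and $u_2\bar w_2=0$. Now apply Eq.~\eqref{checker}.
\end{proof}

\begin{lemma}\label{middle}
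If $q\geq3$ and $a=2j$, then there is an $a$-balanced set with defect $\delta_j$.
\end{lemma}

\begin{proof}
Take $c\in K\setminus\{0,1\}$, put $x_0=0$, and let
$$G_n=\{x\in\{0,1,c\}^n\mid x_k\neq x_{k-1}\text{ for }1\leq k\leq n\},\quad X_n=\{x\in G_n\mid x_n\neq1\}.$$
The set $X_0$ is a point. Let $p(t)=t(t-1)(t-c)$ and $t_0=0$. The $n$ quadrics $(p(t_k)-p(t_{k-1}))/(t_k-t_{k-1})$ vanish on $G_n$, and their initial monomials are the $t_k^2$ if $t_n\succ\cdots\succ t_1$. As $|G_n|=2^n$, they form a Gr\"obner basis of $I(G_n)$, and $h_{G_n}=(1+z)^n$.

Write $h_n=h_{X_n}$. Since $G_n\setminus X_n=X_{n-1}\times\{1\}$, Lemma~\ref{link} gives $h_n(z)=(1+z)^n-z^nh_{n-1}(1/z)$. Applying this twice, we get $h_n=(1+z)^{n-1}+zh_{n-2}$. For $n=2j+2$ it follows that
$$h_n=z^{j+1}+\sum_{k=0}^jz^k(1+z)^{2j+1-2k}.$$
This has degree $a+1$. A weight vector of $G_n$, multiplied by $x_n-1$, has support $X_n$ and is orthogonal to $C_{G_n}(a)$. So $X_n$ is $a$-balanced. The sum over $k$ contributes nothing to the right side of Eq.~\eqref{defect-poly}, which therefore equals $z^j-z^{j+1}$.
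\end{proof}

\begin{theorem}\label{all-defects}
Let $\mu\colon\{0,\ldots,a\}\to\mathbb{N}$ be symmetric. There is a Cayley--Bacharach set over $\mathbb{F}_q$ with $r_0=a+1$ and defect $\mu$, except precisely when $q=2$, $a$ is even, $\mu(a/2)$ is odd, and $\mu$ has a zero. In particular, every symmetric subset of $\{0,\ldots,a\}$ is an exceptional set over every finite field.
\end{theorem}

\begin{proof}
The set $\{0,1\}^{a+1}$ has defect zero. If $a$ is odd or $\mu(a/2)$ is even, then $\mu$ is a sum of functions $\delta_j+\delta_{a-j}$, and Lemmas~\ref{glue} and~\ref{pair} give an $a$-balanced set with defect $\mu$. This already proves the last assertion.

Let $a$ be even and $\mu(a/2)$ odd. If $q\geq3$, we use Lemma~\ref{middle} as well. If $q=2$ and $\mu$ has no zero, we realize $\mu-1$ as above and apply the second part of Lemma~\ref{glue} to this set and $\{0,1\}^{a+1}$. Finally, let $q=2$ and let $X$ be a Cayley--Bacharach set whose defect has a zero. By Theorem~\ref{criterion}, $X$ has a weight vector, which must be $(1,\ldots,1)$. It is orthogonal to $C_X(0)$, so $m$ is even. Hence $\mu_X(a/2)=m-2H_X(a/2)$ is even.
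\end{proof}

\section{Duality in the plane and in three-space}

In this section we prove our main result.

\begin{theorem}\label{low-dimension}
Let $E\subset\{0,\ldots,a\}$ be a nonempty symmetric set with $\tau$ runs, and let $q$ be sufficiently large in terms of $a$.
\begin{enumerate}
\item[(a)] $E=E(X)$ for some $X\subset K^2$ with $r_0=a+1$ if and only if $\tau=1$.
\item[(b)] $E=E(X)$ for some $X\subset K^3$ with $r_0=a+1$ if and only if $\tau\leq\min E+2$.
\end{enumerate}
In both parts the condition is necessary for every $q$.
\end{theorem}

The theorem follows from Propositions~\ref{plane}, \ref{space} and~\ref{construction}. The runs of $E$, in increasing order, are denoted by $[b_1,c_1],\ldots,[b_\tau,c_\tau]$.

\subsection{Bounding the number of runs}
If $E(X)\neq\{0,\ldots,a\}$, then $X$ has a weight vector $\beta$ by Theorem~\ref{criterion}. In this case we put
$$W_d=\beta^{-1}\cdot C_X(a-d)^\perp\supset C_X(d),\qquad d\in\mathbb{Z}.$$
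Then $W=\bigoplus W_d$ is a graded $R$-module that contains $R/I^h=\bigoplus C_X(d)$, and $W_d=0$ for $d<0$. The quotient $M=W/(R/I^h)$ lives in degrees $0,\ldots,a$, and $\dim M_d=\mu_X(d)$.

Suppose that $0\leq i<a$, $\mu_X(i)\neq0$ and $\mu_X(i+1)=0$. Take a word of $W_i\setminus C_X(i)$. Its products with $1,t_1,\ldots,t_s$ lie in $W_{i+1}=C_X(i+1)$. So its standard representative $f$ satisfies
\begin{equation}\label{corner}
\deg f=i+1,\qquad t_kf-g_k\in I\ \text{ for some $g_k$ with }\deg g_k\leq i+1,\quad 1\leq k\leq s.
\end{equation}

\begin{proposition}\label{plane}
If $X\subset K^2$, then $E(X)$ has at most one run.
\end{proposition}

\begin{proof}
Otherwise, by symmetry, Eq.~\eqref{corner} holds for some $i$ with $2i+2\leq a$. Let $g$ be the greatest common divisor of $F_1=t_1f-g_1$ and $F_2=t_2f-g_2$, and let $n=\deg g$. The top degree form of $g$ divides those of $t_1f$ and $t_2f$, and hence that of $f$. So $n\leq i+1$, and $g\notin I$ because the initial monomial of $f$ is standard.

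The nonempty set $X'=\{P\in X\mid g(P)\neq0\}$ lies in the complete intersection of $F_1/g$ and $F_2/g$. So each of its points has an indicator function in $X'$ of degree at most $2(i+1-n)$. Multiplying by $g$, we get a word of weight one in $C_X(2i+2)$. This contradicts ${\rm v}(I)=a+1$.
\end{proof}

\begin{proposition}\label{space}
If $X\subset K^3$ and $E(X)$ has $\tau\geq1$ runs, then $\tau\leq\min E(X)+2$.
\end{proposition}

\begin{proof}
We may assume that $\tau\geq3$, and we extend scalars to $\overline K$. Put $N=a+4$, $i=c_1+1$ and $i'=a-i$. Then $i<i'$ and $\mu_X(i)=\mu_X(i')=0$. We define an integer $\gamma_i$ and show that $\tau-2\leq\gamma_i\leq b_1$. Script letters denote sheaves on $\mathbb{P}^3$, and $\deg$ denotes the first Chern class.

\smallskip
\textit{Step 1: a resolution of $I^h$.} The degree $d$ part of the first local cohomology module of $R/I^h$ is $K^m/C_X(d)$. So $W\cong{\rm Ext}^3_R(R/I^h,R(-N))$ by local duality. Dualizing the minimal resolution of $R/I^h$ gives an exact sequence
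$$0\to R(-N)\xrightarrow{(g_k)}F\to F'\to R\oplus F''\to W\to0.$$
Here the $g_k$ are the minimal generators of $I^h$, $F=\bigoplus_kR(\deg g_k-N)$, the modules $F'$ and $F''$ are free, and the summand $R$ corresponds to the minimal generator $1\in W_0$. Thus $F'\to F''$ presents $M$. Let $Z$ be its kernel. The map $F'\to R$ restricts to $f\colon Z\to R$, and
\begin{equation}\label{resolution}
0\to R(-N)\to F\to Z\xrightarrow{f}I^h\to0
\end{equation}
is exact. Since $H^1_*(\cF/\cO(-N))=0$, the map $H^1_*(\cZ)\to H^1_*(\cI_X)$ is injective.

The module $M$ is the direct sum of its parts $M^{(l)}$ in degrees $[b_l,c_l]$. Hence $Z$ is the direct sum of a free module and the minimal second syzygy modules $Z^{(l)}$ of the $M^{(l)}$. Computing Tor with the Koszul complex shows that $Z^{(l)}$ is generated in degrees between $b_l+2$ and $c_l+2$. The sheaf $\cZ^{(l)}$ is a vector bundle with $H^1_*(\cZ^{(l)})=M^{(l)}$ and $H^2_*(\cZ^{(l)})=0$.

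For $j\in\{i,i'\}$, let $Z_{[j]}\subset Z$ and $F_{[j]}\subset F$ be generated by the elements of degree at most $j+2$. Both are direct summands, and $Z_{[j]}$ is the sum of a free module and the $Z^{(l)}$ with $c_l<j$. The $k$-th summand of $F$ lies outside $F_{[j]}$ exactly when $\deg g_k\leq a-j+1$.

By the injectivity on $H^1_*$, the map $f$ is nonzero on $Z^{(1)}$. So some $g_k$ has degree at most $i+1$. It follows from Eq.~\eqref{resolution} that $F_{[j]}\to Z_{[j]}$ is injective for both values of $j$. Put
$$\cT_j=\cZ_{[j]}/\cF_{[j]},\qquad\rho_j={\rm rank}\,\cT_j,\qquad\gamma_j=j+2-\deg\cT_j(j+2).$$
The map $f$ induces a nonzero map $\cT_j\to\cO$, so $\rho_j\geq1$.

\smallskip
\textit{Step 2: $\gamma_{i'}=-\gamma_i$.} By Riemann--Roch,
$$\deg\cT_j(j+2)=\chi(\cT_j(j+1))-2\chi(\cT_j(j))+\chi(\cT_j(j-1)).$$
Let $j-1\leq t\leq j+1$. The sheaves $\cZ_{[j]}(t)$ and $\cF_{[j]}(t)$ have no $H^2$. They have no $H^3$ either, because the modules are generated in degrees at most $j+2$. Their spaces of sections are $Z_t$ and $F_t$, and $\dim Z_t-\dim F_t=\dim R_t-H_X(t)$. The only possibly nonzero $H^1$ is $H^1(\cZ_{[j]}(j-1))=M_{j-1}$. Therefore
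\begin{align*}
\gamma_j&=H_X(j+1)-2H_X(j)+H_X(j-1)+\mu_X(j-1)\\
&=m+H_X(j+1)-2H_X(j)-H_X(a-j+1).
\end{align*}
Adding the two cases gives $\gamma_i+\gamma_{i'}=2\mu_X(i)=0$.

\smallskip
\textit{Step 3: $\gamma_i\geq\tau-2$.} Let $\cF_0=\cF_{[i']}/\cF_{[i]}$ and $\cZ_0=\cZ_{[i']}/\cZ_{[i]}$. By the snake lemma, the kernel of $\cF_0\to\cZ_0$ is that of $\cT_i\to\cT_{i'}$. It is killed by $f$, so its rank is at most $\rho_i-1$. The bundles $\cF_0^\vee(-i-2)$ and $\cZ_0(i'+2)$ are globally generated. So we can add general rows, and then general columns, to obtain a map
$$\cF_0\oplus\cO(-i'-2)^{\rho_{i'}-1}\longrightarrow\cZ_0\oplus\cO(-i-2)^{\rho_i-1}$$
between bundles of equal rank with nonzero determinant. This determinant has degree $\gamma_i-\gamma_{i'}=2\gamma_i$.

The source is a sum of line bundles. The target is a sum of line bundles and of $\cZ^{(2)},\ldots,\cZ^{(\tau-1)}$. Take a nonzero term in the Laplace expansion along the summands of the target. For each $1<l<\tau$ it has a factor that is the determinant of an injective map $\mathcal{A}\to\cZ^{(l)}$, where $\mathcal{A}$ is a sum of line bundles. If this factor had degree $0$ or $1$, the cokernel of the map would be zero or a line bundle on a plane. This would force $M^{(l)}=H^1_*(\cZ^{(l)})=0$. So each of these factors has degree at least $2$, and $2\gamma_i\geq2(\tau-2)$.

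\smallskip
\textit{Step 4: $\gamma_i\leq b_1$.} Write $\cT=\cT_i$, $\rho=\rho_i$, $\gamma=\gamma_i$ and $b=b_1$, and suppose that $b<\gamma$. Let $(\xi_{kl})$ be a \v{C}ech cocycle, for the standard cover $(U_k)$, that represents a nonzero class in $H^1(\cZ_{[i]}(b))=M_b$. We show that $(f(\xi_{kl}))$ is a coboundary in $\cI_X(b)$, which contradicts Step~1.

Let $\cD$ be the ideal sheaf of maximal minors of $\cF_{[i]}\to\cZ_{[i]}$. Off $X$, Eq.~\eqref{resolution} is an exact sequence of bundles. So the cokernel of $\cZ^\vee\to\cF_{[i]}^\vee$ is locally isomorphic there to $\cO/(g_k\mid\deg g_k\leq i'+1)$. Its zeroth Fitting ideal is $\cD$. Since $i+2\leq i'+1$, we obtain
\begin{equation}\label{fitting}
f(\cZ_{[i]})\subset\cD\quad\text{on }\mathbb{P}^3\setminus X.
\end{equation}

The space $\Gamma=H^0(\cZ_{[i]}(i+2))$ generates $\cZ_{[i]}(i+2)$. For $v\in\Gamma^{\rho-1}$, the wedge product with $\det\cF_{[i]}$ and with the entries of $v$ defines a map $\Theta_v\colon\cZ_{[i]}\to\cO(-\gamma)$, which factors through $\cT$. Its zero set $Y_v$ is the degeneracy locus of a map of bundles whose ranks differ by one. So every component of $Y_v$ has codimension at most two.

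The sheaf $\cO(b-\gamma)$ has no $H^0$ and no $H^1$. Hence there are unique sections $\Phi_k(v)$ of it over $U_k$ with
$$\Theta_v(\xi_{kl})=\Phi_l(v)-\Phi_k(v).$$
By uniqueness they are multilinear in $v$. On the reduced set $Y_v$ they glue to a section of a negative line bundle. As $Y_v$ has no isolated points, it follows that
\begin{equation}\label{vanishing}
\Phi_k(v)\text{ vanishes on }Y_v\cap U_k\text{ for every }v.
\end{equation}

Off the zero set $V(\cD)$, the sheaf $\cT$ is locally free of rank $\rho$. By Eq.~\eqref{vanishing}, $\Phi_k(v)$ vanishes at such a point whenever the entries of $v$ are dependent in the fiber of $\cT(i+2)$. So $\Phi_k$ descends to an alternating $(\rho-1)$-form on $\cT(i+2)$. Thus there is a unique section $\zeta_k$ of $\cT(b)$ over $U_k\setminus V(\cD)$ with $\Phi_k(v)=\Theta_v(\zeta_k)$ for all $v$. By uniqueness, $\xi_{kl}=\zeta_l-\zeta_k$ in $\cT(b)$. Put $\phi_k=f(\zeta_k)$, so that $f(\xi_{kl})=\phi_l-\phi_k$. It remains to show that $\phi_k$ is regular on $U_k$ and vanishes on $X\cap U_k$.

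For $v_1,\ldots,v_\rho\in\Gamma$, Cramer's rule gives
$$\phi_k\,\Theta_{(v_1,\ldots,v_{\rho-1})}(v_\rho)=\sum_{n=1}^\rho\pm f(v_n)\,\Phi_k(v_1,\ldots,\widehat{v_n},\ldots,v_\rho).$$
The factors that multiply $\phi_k$ on the left generate $\cD$. Also $V(\cD)\subset Y_v$ for all $v$. So Eqs.~\eqref{fitting} and~\eqref{vanishing} give $\phi_k\cD\subset\sqrt{\cD}\,\cD$ on $U_k\setminus X$. By the determinant trick and normality, $\phi_k$ is regular there. By Nakayama's lemma it vanishes at the points of $V(\cD)$ in $U_k\setminus X$. As $X$ is finite, $\phi_k$ is regular on all of $U_k$ and vanishes at the nonisolated points of $V(\cD)\cap U_k$.

Let $P$ be any other point of $X\cap U_k$. Then $\zeta_k$ is defined on a punctured neighborhood of $P$. The module $\cT_P$ has projective dimension at most one, hence depth at least two, so $\zeta_k$ extends over $P$. Since $f(\cT)\subset\cI_X$, we get $\phi_k(P)=0$, as required.
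\end{proof}

\begin{remark}\label{dickson}
There are restrictions for every fixed $s$. By Eq.~\eqref{corner}, a run of $E(X)$ that ends at $i<a$ gives a standard monomial of degree $i+1$ that is maximal for divisibility. So $E(X)=\{0,2,4,\ldots,a\}$, with $a\geq2$ even, requires an antichain of monomials of degrees $1,3,\ldots,a-1$. If such antichains existed for arbitrarily large $a$, K\"onig's lemma would give an infinite antichain, contrary to Dickson's lemma. Hence $a$ is bounded in terms of $s$.
\end{remark}

\subsection{Sets with prescribed runs}

\begin{proposition}\label{construction}
Let $E\subset\{0,\ldots,a\}$ be symmetric with $\tau$ runs, where $1\leq\tau\leq b_1+2$. If $q$ is sufficiently large in terms of $a$, there is an $a$-balanced set in $K^3$ whose defect is the characteristic function of $E$. If $\tau$ is even, $q\geq a+4$ is enough. If $\tau=1$, the set lies in a plane.
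\end{proposition}

\begin{proof}
\textit{Step 1: the configuration.} Take $\Lambda\subset K$ with $N=a+4$ elements, and put $\ell_\lambda=\lambda^3u+\lambda^2t_1+\lambda t_2+t_3$ for $\lambda\in\Lambda$. Any four of these forms are independent. View $K^3$ as the space of monic cubics. The planes of $\lambda,\nu,\eta$ meet in the cubic $P_{\lambda\nu\eta}$ with these roots, and the third root is an affine parameter on the line $L_{\lambda\nu}=V(\ell_\lambda,\ell_\nu)$.

Call $\tau$ elements of $\Lambda$ \textit{columns} and the others \textit{rows}. We divide $\Lambda$ into a sequence of \textit{pieces}. A piece is a single row, a single column, or a \textit{block} of size $c\geq1$, which consists of two columns and $c+1$ rows.

For $1\leq l\leq\tau/2$ we use a block of size $c_l-b_l+1$, preceded by exactly $b_l-\tau+2l$ rows. If $\tau$ is odd and $[e,a-e]$ is the middle run, the last column is a single piece, placed after the blocks and preceded by exactly $e+1$ rows. The other pieces are single rows. This is possible because $b_1\geq\tau-2$ and $b_{l+1}\geq c_l+2$. At least one row is left at the end: $N-\tau\geq c_{\tau/2}+4$ if $\tau$ is even, and $N-\tau\geq e+2$ if $\tau$ is odd.

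For a piece $B$, let $n_B$ be its number of columns. Let $d_B$ be the number of rows before $B$ plus the number of columns after $B$. The $l$-th block has $d_B=b_l$.

We divide the lines $L_{\lambda\nu}$, with $\lambda$ a row and $\nu$ a column, between two curves $\cC$ and $\cC'$. If $\lambda$ and $\nu$ lie in different pieces, the line belongs to $\cC$ when $\lambda$ comes first, and to $\cC'$ otherwise. In a block $B$ with columns $\nu,\nu'$, choose a row $\lambda$, and let $F_B$ be the product of the forms of the other $c$ rows. Then $\cC$ and $\cC'$ receive, respectively,
$$\cC_B=V(F_B,\ell_\nu)\cup L_{\lambda\nu'}\quad\text{and}\quad\cC'_B=V(F_B,\ell_{\nu'})\cup L_{\lambda\nu}.$$
For the other pieces put $\cC_B=\cC'_B=\emptyset$. Let $X=\cC\cap\cC'\subset K^3$. It is nonempty because the complete intersection $\cC\cup\cC'$ is connected. It is reduced because no three of the lines meet.

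\smallskip
\textit{Step 2: a weight vector.} Let $\pi$ be the monic polynomial with set of roots $\Lambda$. By Eq.~\eqref{line}, the weights
$$\frac{(\nu-\lambda)(\eta-\lambda)(\eta-\nu)}{\pi'(\lambda)\pi'(\nu)\pi'(\eta)}$$
on the $a+2$ points $P_{\lambda\nu\eta}$ of $L_{\lambda\nu}$ annihilate the polynomials of degree at most $a$. Add these vectors over all the lines of $\cC$. The expression is alternating in $\lambda,\nu,\eta$, so the two contributions cancel wherever two lines of $\cC$ meet. The sum $\beta$ therefore has support exactly $X$.

\smallskip
\textit{Step 3: the defect.} For a reduced closed set $Y\subset\mathbb{P}^3$ with homogeneous ideal $I_Y$, let $\kappa(Y)$ be $(1-z)^4$ times the Hilbert series of $I_Y$. Put $\psi_B=\kappa(\cC_B)-z^{n_B}=\kappa(\cC'_B)-z^{n_B}$. This is $0$ for a single row and $1-z$ for a single column. In a block the forms $F_B,\ell_\nu,\ell_\lambda,\ell_{\nu'}$ are a regular sequence, so
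$$\psi_B=(z+z^c-z^{c+1})(2z-z^2)-z^2.$$
Consequently
\begin{equation}\label{psi}
\psi_B(z)+z^{|B|}\psi_B(1/z)=
\begin{cases}(1-z)^3(1-z^c)&\text{for a block of size $c$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

We build $\cC$ one piece at a time, by liaison addition. Let $\cC_0$ be the curve given by the pieces before $B$. Let $F$ be the product of the forms of their rows, and let $G$ be that of the columns of $B$. The next curve is $\cC_0\cup\cC_B\cup V(F,G)$, and its ideal is $GI_{\cC_0}+FI_{\cC_B}$. Indeed, a form that vanishes on it can be written as $GA+FA'$, and then $A$ vanishes on $\cC_0$ and $A'$ vanishes on $\cC_B$. The two summands meet in $(FG)$. So $\kappa$ of the next curve is $z^{n_B}\kappa(\cC_0)+z^{\deg F}\psi_B$. By induction, taking the pieces in reverse order for $\cC'$, we get
$$\kappa(\cC)=z^\tau+\sum_Bz^{d_B}\psi_B,\qquad\kappa(\cC')=z^\tau+\sum_Bz^{N-|B|-d_B}\psi_B.$$

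In the exact sequence
$$0\to R/I_{\cC\cup\cC'}\to R/I_\cC\oplus R/I_{\cC'}\to R/(I_\cC+I_{\cC'})\to0,$$
the first term has depth two and the second has positive depth. So $I_\cC+I_{\cC'}$ is saturated, and it equals $I(X)^h$. Since $\kappa(\cC\cup\cC')=z^\tau+z^{N-\tau}-z^N$, the polynomial $Q=(1-z)^3h_X$ is
\begin{equation}\label{numerator}
Q=1-z^\tau+z^{N-\tau}-z^N-\sum_B\bigl(z^{d_B}+z^{N-|B|-d_B}\bigr)\psi_B.
\end{equation}
Thus $\deg h_X\leq a+1$, and $X$ is $a$-balanced. By Eq.~\eqref{defect-poly}, $(1-z)^4\sum_d\mu_X(d)z^d=-Q(z)-z^NQ(1/z)$. Using Eq.~\eqref{psi}, we find
$$\sum_d\mu_X(d)z^d=\sum_{1\leq l\leq\tau/2}(z^{b_l}+z^{a-c_l})(1+z+\cdots+z^{c_l-b_l}).$$
This completes the proof when $\tau$ is even.

\smallskip
\textit{Step 4: the middle run.} Let $\tau$ be odd. Let $\nu$ be the single column, let $\lambda$ be the row that follows it, and put $L=L_{\lambda\nu}\subset\cC'$, $Y=X\cap L$ and $X_0=X\setminus Y$. Let $G$ be the product of the forms of the $e+1$ rows before $\nu$. Let $F$ be the product of the remaining $a+1-e$ forms other than $\ell_\lambda$ and $\ell_\nu$. Then $G$ vanishes on $\cC$, and $F$ vanishes on every line of $\cC'$ except $L$. So both vanish on $X_0$.

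On $L$, with parameter $x$, they become coprime polynomials of degrees $e+1$ and $a+1-e$ with simple roots in $K$, and the roots of $G$ form $Y$. Write $G=(x-x_0)G_1$ on $L$.

We claim that, for large $q$, there is $\theta\in K^*$ such that $F_\theta=F+\theta G_1$ has $n=a+1-e$ distinct roots in $K\setminus\{x_0\}$. The zero of $y=-F/G_1$ splits completely in the degree $n$ extension $K(x)/K(y)$. So this extension is separable, and its Galois closure has constant field $K$. The closure is a compositum of at most $n$ rational function fields, so its genus is bounded in terms of $n$ by Castelnuovo's inequality. By the Hasse--Weil bound, $F_\theta$ splits over $K$ for at least $q/n!-O_n(\sqrt q)$ values of $\theta$. The discriminant of $F_\theta$ and the value $F_\theta(x_0)$ are polynomials in $\theta$ of bounded degree that do not vanish at $0$. The claim follows.

Let $Y'\subset L$ consist of $x_0$ and the roots of $F_\theta$, and put $X'=X_0\cup Y'$. The vector $F\beta$ is supported on $Y$ and lies in $C_Y(e-1)^\perp$. So by Eq.~\eqref{line} we may scale $\beta$ to equal $1/(FG')$ on $Y$. Subtract from $\beta$ the vector $1/(F_\theta G)'$ on the $a+2$ distinct roots of $F_\theta G$. The entries cancel at the roots of $G_1$, but not at $x_0$. The result is a vector of $C_{X'}(a)^\perp$ with no zero entry.

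The equations of $Y$ and $Y'$ on $L$ are $G$ and $(x-x_0)F+\theta G$. Both are restrictions of elements of $I(X_0)$ of the same degree. Hence $I_{X_0}+I_Y=I_{X_0}+I_L=I_{X_0}+I_{Y'}$, and
$$h_{X'}-h_X=h_{Y'}-h_Y=z^{e+1}+\cdots+z^{a+1-e}.$$
So $X'$ is $a$-balanced. By Eq.~\eqref{defect-poly}, $\mu_{X'}-\mu_X$ is the characteristic function of $[e,a-e]$. Thus $X'$ has the required defect. If $\tau=1$, it lies in the plane $\ell_\nu=0$.
\end{proof}

We can now say exactly which degrees must be tested in the criterion of \cite{LSV}.

\begin{corollary}
Fix $s\geq2$, $a\geq0$ and $D\subset\{0,\ldots,\lfloor a/2\rfloor\}$. Consider the statement: for every finite field $K$ and every $X\subset K^s$ with $r_0=a+1$, if $C_X(d)^\perp\sim C_X(a-d)$ for all $d\in D$, then $E(X)=\emptyset$. For $s=2$ it holds if and only if $\lfloor a/2\rfloor\in D$. For $s\geq3$ it holds if and only if $D=\{0,\ldots,\lfloor a/2\rfloor\}$.
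\end{corollary}

\begin{proof}
A symmetric set with one run contains $\lfloor a/2\rfloor$. The set $\{j,a-j\}$ has at most two runs, and it has one if $j=\lfloor a/2\rfloor$. Now apply Theorem~\ref{low-dimension}.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $A\subset\mathbb{F}_8$ have six elements. In the proof of Lemma~\ref{pair} take $a=4$ and $j=1$, so that $|A_2|=1$ and $|B_2|=3$. We get $18$ points of $\mathbb{F}_8^3$ with Hilbert function $1,4,9,13,17,18$ and $E(X)=\{1,3\}$. By Corollary~\ref{self-dual}, $C_X(2)$ is monomially equivalent to a self-dual code. Its square has codimension one, and yet $X$ is not Gorenstein. This cannot happen in degree one \cite[Theorem~7.3]{EP}.
\end{example}

\begin{example}
Let $X\subset\mathbb{F}_5^2$ be the grid $\{0,1,2,3\}\times\{0,1,2,4\}$ without its three diagonal points. By Lemma~\ref{link}, its $h$-vector is $(1,2,3,4,2,1)$. A weight vector of the grid, multiplied by $t_1-t_2$, shows that $X$ is $4$-balanced. We get $E(X)=\{2\}$.

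Thus $C_X(1)^\perp\sim C_X(3)$, so the Gale transform of $X$ is its third Veronese embedding. The canonical module $W(4)$ is generated in degrees $-4$ and $-2$, and $X$ is not Gorenstein. So the ``if'' part of \cite[Theorem~7.2]{EP}, as stated in the arXiv version, needs a further hypothesis.
\end{example}

\begin{example}
Let $a=6$. By Proposition~\ref{space}, $\{0,3,6\}$ is not the exceptional set of any subset of $K^3$. By Theorem~\ref{all-defects}, it does occur in some $\mathbb{F}_2^s$. The set $\{1,3,5\}$ attains the bound $\tau=\min E+2$. For large $q$, Eq.~\eqref{numerator} and Step~4 of Proposition~\ref{construction} realize it with $33$ points of $K^3$ whose $h$-vector is $(1,3,6,6,7,5,4,1)$.
\end{example}

\end{document}
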